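\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Elo}{E_{\mathsf{lo}}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Intermediate complexity for spaces of left-orderings]{Thompson's group $F$, non-universal actions, and intermediate complexity for spaces of left-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Elo(G)$ be the conjugacy relation on the space of left-orderings of a countable group $G$. Calderoni and Clay asked whether $\Elo(G)$ can be neither hyperfinite nor universal, and whether $\Elo(F)$ is hyperfinite for Thompson's group $F$. We show that $\Elo(G)$ is neither hyperfinite nor universal for every non-amenable countable group of piecewise projective homeomorphisms of the interval. By the recent proof that $F$ is non-amenable, this includes $F$. The upper bound is a rigidity theorem for arbitrary, not necessarily free, Borel actions of these groups. It gives non-amenable groups none of whose Borel actions is even weakly universal. We also construct continuum many $2$-generated groups whose relations $\Elo$ are pairwise incomparable.
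\end{abstract}

\maketitle

\section{Introduction}

For a countable group $G$, let $\LO(G)\subseteq 2^G$ be the compact space of positive cones of left-orderings of $G$. Let $\Elo(G)$ be the orbit relation of the conjugation action on $\LO(G)$. We write $E^X_G$ for the orbit relation of a general Borel action of $G$ on $X$.

A \emph{homomorphism} between countable Borel equivalence relations $E$ and $E'$ is a Borel map $f$ with $x\,E\,y\Rightarrow f(x)\,E'f(y)$. We write $E\le_BE'$ if some homomorphism also satisfies the converse implication, and $E\le^w_BE'$ if some homomorphism is countable-to-one. A relation is \emph{universal} if it lies $\le_B$-above all countable Borel equivalence relations, and \emph{weakly universal} if it lies $\le_B^w$-above them. It is \emph{intermediate} if it is neither hyperfinite nor universal.

\subsection*{Previous results}
Answering a question of Deroin, Navas and Rivas \cite{DNR}, Calderoni and Clay \cite{CC1} showed that $\Elo(G)$ need not be smooth. The groups for which its complexity has been determined are of three kinds.
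\begin{itemize}
\item It is smooth, for instance, for virtually abelian groups \cite{CC2} and for certain nilpotent groups (Molina Tauc\'an \cite{Mol}).
\item It is hyperfinite but not smooth, for instance, for $\mathrm{BS}(1,2)$ \cite{CC3} and for all $\mathrm{BS}(1,n)$ with $n\geq2$ (Ho, Le and Rossegger \cite{HLR}).
\item It is universal, for instance, for non-abelian free groups and for nontrivial free products of left-orderable groups \cite{CC1,CC2}.
\end{itemize}
The paper \cite{CC1} ends with the problem of finding a group with $\Elo(G)$ intermediate; this is recorded as open in \cite{HLR}. In \cite{CC3}, Calderoni and Clay prove that $\Elo(F)$ is not smooth for Thompson's group $F$, and ask whether it is hyperfinite. We settle both problems.

\subsection*{New results}
Let $\PP$ be the group of increasing homeomorphisms of $I=[0,1]$ that are piecewise M\"obius with finitely many pieces. It contains all piecewise linear increasing homeomorphisms, hence $F$. It is isomorphic to the group of increasing piecewise projective homeomorphisms of $\R$. So it also contains the non-amenable groups of Monod \cite{Mon} and Lodha--Moore \cite{LM}.

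\begin{mainthm}\label{A}
If $G\le\PP$ is countable and non-amenable, then $\Elo(G)$ is neither hyperfinite nor weakly universal. In particular, $\Elo(F)$ is intermediate.
\end{mainthm}

The non-hyperfiniteness of $\Elo(F)$ uses OpenAI's recent theorem that $F$ is non-amenable \cite{OAI}; see the expositions \cite{KL,Jus}. Nothing else in this paper depends on that theorem. The main work is the upper bound, which holds for all Borel actions.

\begin{mainthm}\label{B}
Let $G\le\PP$ be countable and let $X$ be any standard Borel $G$-space. Let $\Gamma$ be a countable group with property \textup{(T)}, with an ergodic measure-preserving action on a standard probability space $(Y,\mu)$. Then every homomorphism from $E^Y_\Gamma$ to $E^X_G$ maps a conull set into a single orbit. In particular, $E^X_G$ is not weakly universal.
\end{mainthm}

Theorem~\ref{B} also bears on a problem that does not involve orderings. Thomas \cite{Tho} asked which countable groups have a Borel action with (weakly) universal orbit relation. Groups with a non-abelian free subgroup have universal actions, and amenable groups have no weakly universal ones. Thomas showed that free Burnside groups of large odd exponent have weakly universal actions, so the absence of free subgroups is not enough to rule these out. To our knowledge, Theorem~\ref{B} gives the first non-amenable groups with no universal action.

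For \emph{free} actions of $F$, Theorem~\ref{B} follows from the Haagerup property \cite{Far}. That property does not control general actions, as free groups show. The difficulty is that the stabilizers can vary through uncountably many subgroups.

Finally, there are as many intermediate degrees as possible, even among finitely generated groups. Let $\mathcal P$ be the set of primes $p\ge5$.

\begin{mainthm}\label{C}
There are finitely presented left-orderable groups $G_p$, $p\in\mathcal P$, with the following properties.
\begin{enumerate}
\item The relations $\Elo(G_p)$ are pairwise $\le^w_B$-incomparable.
\item For nonempty $S\subseteq\mathcal P$ put $H_S=\bigoplus_{p\in S}G_p$. Then $\Elo(H_S)\le_B\Elo(H_T)$ if and only if $S\subseteq T$.
\item For each nonempty $S\subseteq\mathcal P$ there is a $2$-generated left-orderable group $W_S$ such that $\Elo(G_p)\le^w_B\Elo(W_S)$ if and only if $p\in S$.
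\end{enumerate}
In particular, there are continuum many $2$-generated left-orderable groups whose relations $\Elo$ are intermediate and pairwise $\le^w_B$-incomparable.
\end{mainthm}

\subsection*{Methods}
Given a homomorphism $f$ as in Theorem~\ref{B}, we consider the closed set $K_y\subseteq I$ of points fixed by the stabilizer of $f(y)$. Section~\ref{s:closed} shows that, on a set of positive measure, $K_y$ is constant and is fixed pointwise by the group elements relating the values of $f$. We use the number of breakpoints as a conditionally negative definite kernel, an idea related to the commensurating actions of \cite{Cor,LMT}. In Section~\ref{s:AB}, the stabilizers are used to displace supports inside the gaps of $K_y$, and the gaps are removed one at a time. This is a measured analogue of the commutator argument of Brin and Squier \cite{BrS}.

For Theorem~\ref{C} we attach a point of the projective line to each ordering of $G_p$, and then apply the cocycle superrigidity theorem of Drimbe and Vaes \cite{DV}. The use of superrigidity to separate Borel degrees goes back to Adams and Kechris \cite{AK}. Calderoni \cite{Cal} used \cite{DV} in this way for rotation groups.

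\section{Carriers}\label{s:carriers}

Let a countable group $\Gamma$ act ergodically on a standard Borel space $Y$, preserving a nonzero $\sigma$-finite measure $\mu$. Put $R=E^Y_\Gamma$. A \emph{positive set} is a Borel set of positive measure. For positive $A$, put $R_A=R\cap(A\times A)$ and $[y]_A=\Gamma y\cap A$. A \emph{cocycle} on $R_A$ is a Borel map satisfying $c(y'',y')c(y',y)=c(y'',y)$.

We discard invariant null sets without comment, and use the following consequences of ergodicity.
\begin{itemize}
\item Every $R_A$-invariant Borel map from $A$ to a standard Borel space is constant. This applies to maps into the space of subgroups of a countable group, and into the space of closed subsets of $I$.
\item There is a Borel retraction $r\colon Y\to A$ with $r(y)\in\Gamma y$. So cocycles and kernels on $R_A$ extend to $R$, by composition with $r\times r$.
\item A homomorphism defined on $R_A$ that is constant on a positive subset of $A$ maps $A$ into a single class.
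\end{itemize}

Let $H$ be a countable group, $X$ a standard Borel $H$-space, and $f\colon A\to X$ a Borel map. A subgroup $L\le H$ \emph{carries $f$ on $A$} if $f(y')\in Lf(y)$ for all $(y',y)\in R_A$. If the trivial group carries $f$ on $A$, then $f$ is constant on $A$.

\begin{lemma}\label{l:comm}
Let $N\trianglelefteq H$. Suppose that $L_0,L_1,L_2\le H$ all carry $f$ on $A$, and that $[L_i,L_j]\le N$ for $i\ne j$. Then there are a countable abelian group $Q$ and a cocycle $c\colon R_A\to Q$ such that
\[c(y',y)=1\quad\Longrightarrow\quad f(y')\in Nf(y).\]
In particular, this holds with $N=[H,H]$ whenever $H$ carries $f$ on $A$.
\end{lemma}

\begin{proof}
Bars denote images in $H/N$. Let $\Sigma_y$ be the stabilizer of $f(y)$ in $H$, and put $M_y=\bar L_0\cap\bar\Sigma_y$. Given $(y',y)\in R_A$, choose $g_i\in L_i$ with $g_if(y)=f(y')$. Then $\Sigma_{y'}=g_i\Sigma_yg_i^{-1}$. Each $\bar g_i$ normalizes $\bar L_0$, so $M_{y'}=\bar g_iM_y\bar g_i^{-1}$.

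Since $\bar g_1$ centralizes $\bar L_0$, we get $M_{y'}=M_y$. Thus $M_y$ is a constant group $M$, and $\bar g_0$ normalizes $M$. The coset $c(y',y)=\bar g_0M$ does not depend on the choice of $g_0$. It therefore defines a cocycle into the countable group $N_{\bar L_0}(M)/M$. If $c(y',y)=1$, then $g_0\in N\Sigma_y$, so $f(y')\in Nf(y)$.

Now take another $y''\in[y]_A$, and $h_i\in L_i$ with $h_if(y)=f(y'')$. Both $g_0^{-1}g_1$ and $h_0^{-1}h_2$ lie in $\Sigma_y$. The groups $\bar L_i$ commute pairwise, so
\[[\bar g_0^{-1},\bar h_0^{-1}]=[\bar g_0^{-1}\bar g_1,\ \bar h_0^{-1}\bar h_2]\in\bar L_0\cap\bar\Sigma_y=M.\]
Hence $Q_y=\langle c(y',y):y'\in[y]_A\rangle$ is abelian. By the cocycle identity, $Q_y$ depends only on the class of $y$, so it is a constant group $Q$.

For the last assertion take $L_0=L_1=L_2=H$.
\end{proof}

\section{Consequences of property (T)}\label{s:T}

In Sections~\ref{s:T}--\ref{s:AB}, $\Gamma$ has property (T) and $\mu$ is a probability measure. The facts in this section are of a standard kind (compare \cite{AD}); we prove them in the form we need.

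\begin{lemma}\label{l:pd}
Let $A$ be positive. Let $\varphi_n\colon R_A\to[0,1]$ be Borel, equal to $1$ on the diagonal, and positive definite on each class. If $\varphi_n\to1$ pointwise, then $\varphi_n>1/2$ on $R_B$ for some $n$ and some positive $B\subseteq A$.
\end{lemma}

\begin{proof}
Extend $\varphi_n$ to $R$. For each orbit $C$, the GNS construction gives a Hilbert space $\mathcal H_C$ spanned by unit vectors $v_y$, $y\in C$, with $\langle v_y,v_{y'}\rangle=\varphi_n(y,y')$. The sections $y\mapsto v_{\gamma y}$ make $y\mapsto\mathcal H_{\Gamma y}$ a measurable field. The group $\Gamma$ acts unitarily on its direct integral by $(\gamma\eta)_y=\eta_{\gamma^{-1}y}$. For each $\gamma$, the unit vector $v=(v_y)$ satisfies
\[\langle\gamma v,v\rangle=\int\varphi_n(\gamma^{-1}y,y)\,d\mu(y)\longrightarrow1\qquad(n\to\infty).\]
By property (T), for large $n$ there is an invariant vector $\eta$ with $\|v-\eta\|^2<\mu(A)/4$. Then $B=\{y\in A:\|v_y-\eta_y\|<1/2\}$ is positive. For $(y,y')\in R_B$ we have $\eta_y=\eta_{y'}$, so $2-2\varphi_n(y,y')=\|v_y-v_{y'}\|^2<1$.
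\end{proof}

A kernel is \emph{conditionally negative definite} if it has the form $\|w_y-w_{y'}\|^2$ for vectors $w_y$ in a Hilbert space. A countable group $Q$ has the \emph{Haagerup property} if there is a proper function $\psi_0\colon Q\to[0,\infty)$ such that $\psi_0(a^{-1}b)$ is such a kernel. Amenable groups have this property. By Guentner, Higson and Weinberger \cite{GHW}, so does every countable subgroup of $\SL_2(\R)$, and hence of $\PSL_2(\R)$. We write $\Pj$ for the real projective line.

\begin{lemma}\label{l:T}
Let $A$ be positive. In each case below, the conclusion holds for some positive $B\subseteq A$.
\begin{enumerate}
\item[(a)] If $R_A$ is an increasing union of Borel equivalence relations $R^n$, then $R_B\subseteq R^n$ for some $n$. In particular, if $L$ carries $f$ on $A$, then a finitely generated subgroup of $L$ carries $f$ on $B$.
\item[(b)] If $\psi\colon R_A\to[0,\infty)$ is Borel and conditionally negative definite on each class, then $\psi$ is bounded on $R_B$.
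\item[(c)] If $c\colon R_A\to Q$ is a cocycle into a countable group with the Haagerup property, then $c(R_B)$ lies in a finite subgroup.
\item[(d)] If a countable group $\Lambda\le\PSL_2(\R)$ carries a Borel map $b\colon A\to\Pj$, then $b$ is constant on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{l:pd} to the indicator functions of the $R^n$. For (b), apply it to $e^{-\psi/n}$, which is positive definite by Schoenberg's theorem.

(c) Apply (b) to $\psi_0\circ c$. We get a positive $C\subseteq A$ with $c(R_C)$ finite. The nonempty finite sets $V_y=\{c(y,y'):y'\in[y]_C\}$, $y\in C$, satisfy $V_{y''}=c(y'',y)V_y$. Choose a positive $B\subseteq C$ on which $V_y$ is a constant set $V$. Then $c(R_B)$ lies in the finite group $\{q:qV=V\}$.

(d) Only countably many points of $\Pj$ have nontrivial stabilizer in $\Lambda$. If $b$ takes such values on a positive set, we are done. Otherwise $b(y')=c(y',y)b(y)$ defines a cocycle into $\Lambda$. By (c), a finite group $\Lambda_0$ carries $b$ on a positive set. There the finite set $\Lambda_0b(y)$ is invariant, hence constant. So $b$ is constant on a positive subset.
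\end{proof}

To remove the finite group in (c), we allow a change of $Y$. A \emph{refinement} of $(Y,A)$ consists of an ergodic probability-measure-preserving $\Gamma$-space $Y'$, a measure-preserving equivariant map $\pi\colon Y'\to Y$, and a positive set $A'\subseteq\pi^{-1}(A)$. Shrinking $A$ is a special case. When we refine, we pull back all maps by $\pi$ and keep the notation. Carriers remain carriers. Also, if $f\circ\pi$ is constant on a positive set, then so is $f$.

\begin{lemma}\label{l:refine}
In the situation of Lemma~\ref{l:comm}, the group $N$ carries $f$ after a refinement.
\end{lemma}

\begin{proof}
Let $c\colon R_A\to Q$ be given by Lemma~\ref{l:comm}. By Lemma~\ref{l:T}(c), we may shrink $A$ and assume that $Q$ is finite. Extend $c$ to $R$, and let $\Gamma$ act on $Y\times Q$ by $\gamma(y,q)=(\gamma y,c(\gamma y,y)q)$. This preserves the product of $\mu$ and the uniform measure.

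Since $Y$ is ergodic, each invariant positive subset of $Y\times Q$ has measure at least $1/|Q|$. So $Y\times Q$ is a finite union of ergodic invariant sets. One of them, $Y'$, meets $A\times\{1\}$ in a positive set $A'$. By ergodicity of $Y$, the normalized measure on $Y'$ projects to $\mu$. If $(y',1)$ and $(y,1)$ are in the same orbit, then $c(y',y)=1$. Thus $N$ carries the pullback of $f$ on $A'$.
\end{proof}

\section{Equivariant families of closed sets}\label{s:closed}

A \emph{gap} of a closed set $K\subseteq I$ containing $0$ and $1$ is a component of $I\setminus K$. For $g\in\PP$ and $t\in(0,1)$, let $g_{t-},g_{t+}\in\PSL_2(\R)$ be the left and right germs of $g$ at $t$. We call $t$ a \emph{breakpoint} of $g$ if they differ.

\begin{proposition}\label{p:closed}
Let $G\le\PP$ be countable. Let $y\mapsto K_y$ be a Borel family of closed subsets of $I$ containing $0$ and $1$. Let $g\colon R\to G$ be Borel, with $g(y',y)K_y=K_{y'}$. Suppose that the restrictions $g(y',y)|_{K_y}$ satisfy the cocycle identity. Then there is a positive set $B$ such that $g(y',y)$ fixes $K_y$ pointwise for all $(y',y)\in R_B$.
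\end{proposition}

The map $g$ need not itself be a cocycle. We first correct this by redefining it on the gaps, at the price of leaving $G$.

\begin{lemma}\label{l:ext}
To each $g\in\PP$ and each closed $K\subseteq I$ containing $0$ and $1$, one can associate $g_K\in\PP$ so that:
\begin{enumerate}
\item[(i)] $g_K$ agrees with $g$ on $K$, and depends only on $g|_K$;
\item[(ii)] $(hg)_K=h_{gK}\,g_K$;
\item[(iii)] $g_K$ is M\"obius on each gap, and agrees with $g$ outside finitely many gaps;
\item[(iv)] if $(a,b)$ is a gap and $g$ fixes $K\cap[0,b]$ pointwise, then $g_K$ is the identity on $[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g[s,t]=(g(t)-g(s))/(t-s)$ for $s<t$, and let $g[t,t]$ be the left derivative at $t$. For a gap $(a,b)$ with $a>0$, put
\[a^-=\sup\bigl(K\cap[0,a)\bigr),\qquad \lambda=\frac{g[a^-,a]\;g[a,b]}{g[a^-,b]}.\]
If $a=0$, put $\lambda=1$. Define $g_K=g$ on $K$. On $[a,b]$, let $g_K$ be the unique increasing M\"obius homeomorphism onto $[g(a),g(b)]$ with derivative $\lambda$ at $a$.

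If $a^-=a$, then $g[a,a]$ is a limit of difference quotients along $K$. This gives (i) and (iv). The chain rule $(hg)[s,t]=h[g(s),g(t)]\,g[s,t]$ gives (ii).

Suppose that $a>0$ and that $[a^-,b]$ contains no breakpoint of $g$. On this interval $g[s,t]=\sqrt{g'(s)g'(t)}$, as for any M\"obius map. So $\lambda=g'(a)$, and $g_K=g$ on $[a,b]$. Each interval $[a^-,b]$ is the closure of one gap or of two adjacent gaps, so any given point lies in only finitely many of them. This proves (iii), and shows that $g_K\in\PP$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:closed}]
Put $c(y',y)=g(y',y)_{K_y}$. By (i) and (ii), $c$ is a cocycle into $\PP$. The explicit formula shows that it is Borel as a map into $C(I)$. We will find a positive $B$ with $c=\mathrm{id}$ on $R_B$.

\smallskip\noindent\emph{Step 1: bounding the number of breakpoints.}
For $h\in\PP$ and $t\in(0,1)$, define the \emph{jump} $j_h(t)=h_{t-}^{-1}h_{t+}$. For $h,k\in\PP$, comparing germs gives
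\begin{equation}\label{e:jump}
k(t)\text{ is a breakpoint of }hk^{-1}\iff j_h(t)\ne j_k(t).
\end{equation}
Let $w_h=\sum_t(\delta_{(t,j_h(t))}-\delta_{(t,1)})$, a finite sum in $\ell^2((0,1)\times\PSL_2(\R))$. By \eqref{e:jump}, $hk^{-1}$ has exactly $\frac12\|w_h-w_k\|^2$ breakpoints.

For any $y_*$ in the class of $y$, we have $c(y',y)=c(y',y_*)c(y,y_*)^{-1}$. So the number of breakpoints of $c(y',y)$ is conditionally negative definite on each class. It is Borel, since the elements of $\PP$ with at most $n$ breakpoints form a $\sigma$-compact subset of $C(I)$. By Lemma~\ref{l:T}(b), there are a positive $A$ and an integer $n$ such that
\begin{equation}\label{e:bound}
c(y',y)\text{ has at most $n$ breakpoints for all }(y',y)\in R_A.
\end{equation}

\smallskip\noindent\emph{Step 2: the initial fixed interval.}
Define
\[m(y',y)=\max\{t\in I:c(y',y)\text{ is the identity on }[0,t]\}.\]
This function is Borel and symmetric, and it satisfies
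\begin{equation}\label{e:ultra}
m(y'',y)\ge\min\{m(y'',y'),m(y',y)\}.
\end{equation}
Since $c(y',y)$ is M\"obius on each gap of $K_y$, we have $m(y',y)\in K_y$. If $0<m(y',y)<1$, then $m(y',y)$ is a breakpoint of $c(y',y)$.

For positive $B$, the function $y\mapsto\inf\{m(y',y):y'\in[y]_B\}$ is $R_B$-invariant by \eqref{e:ultra}. Let $s(B)$ be its constant value on $B$. We want $B$ with $s(B)=1$. Assume, for a contradiction, that $s(B)<1$ for all positive $B$.

\smallskip\noindent\emph{Step 3: every positive $B$ has a positive subset $B'$ with $s(B')>s(B)$.}
Put $s=s(B)$. Then $s\in K_y$ for $y\in B$, and every element of $c(R_B)$ fixes $[0,s]$ pointwise. Let $\Lambda\le\PSL_2(\R)$ be the countable group generated by the pieces of all elements of $G$. We first find a positive $C\subseteq B$ with $m>s$ on $R_C$.

Suppose that, for a positive set of $y\in B$, the set $K_y$ has a gap of the form $(s,b(y))$. On this set $b(y')=g(y',y)b(y)\in\Lambda b(y)$. By Lemma~\ref{l:T}(d), $b$ is constant on a positive subset $C$. By (iv), $m\ge b>s$ on $R_C$.

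Otherwise $K_y$ accumulates at $s$ from the right for all $y\in B$. By (iii), $c(y',y)$ then agrees with $g(y',y)$ on a right neighbourhood of $s$. So the right germs of $c$ at $s$ form a cocycle from $R_B$ into the stabilizer of $s$ in $\Lambda$. This stabilizer embeds in the group of increasing affine maps of $\R$, so it is amenable and torsion-free. By Lemma~\ref{l:T}(c), the germs are trivial on $R_C$ for some positive $C\subseteq B$. Again $m>s$ on $R_C$.

In either case, $R_C$ is the increasing union of its subequivalence relations $\{m\ge s+(1-s)/k\}$, $k\ge1$. Lemma~\ref{l:T}(a) gives $B'$.

\smallskip\noindent\emph{Step 4: for every positive $B$ there are positive $B_0,B_1\subseteq B$ and $u\ge s(B)$ such that}
\begin{equation}\label{e:split}
s(B_0)>u,\qquad s(B_1)>u,\qquad m=u\ \text{ on }R\cap(B_1\times B_0).
\end{equation}
By Step 3, choose $B_0\subseteq B$ with $t:=s(B_0)>s(B)$. The set $K_{y_0}\cap[0,t]$ is an $R_{B_0}$-invariant function of $y_0\in B_0$, so it is a constant set $K_*$. For $y\in B$ put
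\[\ell(y)=\min\{m(y,y_0),t\},\qquad y_0\in[y]_{B_0}.\]
By \eqref{e:ultra}, this does not depend on $y_0$. The set $C=\{y\in B:\ell(y)<t\}$ is positive, since otherwise \eqref{e:ultra} would give $s(B)\ge t$.

For $y\in C$, the number $\ell(y)$ is $0$ or a breakpoint of $c(y,y_0)$. By (iii), it is therefore $0$, a breakpoint of an element of $G$, or an endpoint of a component of $[0,t]\setminus K_*$. These points form a fixed countable set. Hence $\ell$ takes a constant value $u\in[s(B),t)$ on a positive set $C'\subseteq C$. By \eqref{e:ultra}, $s(C')\ge u$. Step 3 gives $B_1\subseteq C'$ with $s(B_1)>u$. This proves \eqref{e:split}.

\smallskip\noindent\emph{Step 5: too many breakpoints.}
By Step 3, choose a positive $B_\varnothing\subseteq A$ with $s(B_\varnothing)>0$. For each binary word $\sigma$ of length at most $n$, apply Step 4 recursively to $B_\sigma$, obtaining $B_{\sigma0}$, $B_{\sigma1}$ and $u_\sigma$. The numbers $u_\sigma$ lie in $(0,1)$ and increase strictly along branches.

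Choose an orbit that meets all of these finitely many positive sets. From now on all points lie in this orbit. Fix $y_*\in A$, and write $c_y=c(y,y_*)$.

For $y,y'\in B_{\sigma0}\cup B_{\sigma1}$, the map $c(y',y)=c_{y'}c_y^{-1}$ fixes $u_\sigma$. So $t_\sigma=c_y^{-1}(u_\sigma)$ is the same for all such $y$. By \eqref{e:split}, $u_\sigma$ is a breakpoint of $c(y',y)$ exactly when one of $y,y'$ lies in $B_{\sigma0}$ and the other in $B_{\sigma1}$. By \eqref{e:jump}, the jump $j_{c_y}(t_\sigma)$ is therefore constant on each of these two sets, and the two constants differ. At least one of them is nontrivial. That is, for some $i\in\{0,1\}$, the point $t_\sigma$ is a breakpoint of $c_y$ for every $y\in B_{\sigma i}$.

Start at the empty word and make this choice of $i$ at each step. We reach a word $\tau$ of length $n+1$. For $y\in B_\tau$, the points $t_\sigma=c_y^{-1}(u_\sigma)$, with $\sigma$ a proper initial segment of $\tau$, are $n+1$ distinct breakpoints of $c(y,y_*)$. This contradicts \eqref{e:bound}.
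\end{proof}

\section{Proofs of Theorems A and B}\label{s:AB}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f\colon Y\to X$ be a homomorphism. It suffices to show that the trivial group carries $f$ after finitely many refinements.

Let $\Sigma_y$ be the stabilizer of $f(y)$ in $G$, and let $K_y\subseteq I$ be the set of points fixed by all of $\Sigma_y$. This is a Borel family of closed sets containing $0$ and $1$. For $(y',y)\in R$, let $g(y',y)$ be the first element, in a fixed enumeration of $G$, that sends $f(y)$ to $f(y')$. It sends $K_y$ onto $K_{y'}$. Any two elements sending $f(y)$ to $f(y')$ lie in the same left coset of $\Sigma_y$, so they agree on $K_y$. Hence the restrictions $g(y',y)|_{K_y}$ satisfy the cocycle identity.

By Proposition~\ref{p:closed}, there is a positive $A$ such that these restrictions are identity maps on $R_A$. Then $K_y$ is a constant set $K$ on $A$. Let $H$ be the pointwise stabilizer of $K$ in $G$. It carries $f$ on $A$, and
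\begin{equation}\label{e:nofix}
\text{for $y\in A$, we have $\Sigma_y\le H$, and $\Sigma_y$ has no fixed point in any gap of $K$.}
\end{equation}
Property \eqref{e:nofix} persists under refinement.

For a finite set $\cJ$ of gaps of $K$, let $H_\cJ$ consist of the elements of $H$ that are the identity outside some compact subset of $\bigcup\cJ$. Since $H$ preserves each gap, $H_\cJ$ is normal in $H$. Also $H_\varnothing$ is trivial.

\smallskip\noindent\emph{Some $H_\cJ$ carries $f$ after a refinement.}
Each $h\in H$ acts nontrivially on only finitely many gaps. Indeed, only finitely many gaps contain a breakpoint of $h$. If a closed interval on which $h$ is M\"obius contains two gaps, then $h$ has three fixed points there, so it is the identity on that interval.

The group of one-sided germs of $H$ at an endpoint of a gap is metabelian. So the second derived subgroup $H''$ has trivial germs at all such endpoints. It follows that every finitely generated subgroup of $H''$ lies in some $H_\cJ$. By Lemma~\ref{l:refine}, applied twice, $H''$ carries $f$ after a refinement. By Lemma~\ref{l:T}(a), some $H_\cJ$ does too.

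\smallskip\noindent\emph{If $H_\cJ$ carries $f$ and $J\in\cJ$, then $H_{\cJ\setminus\{J\}}$ carries $f$ after a refinement.}
By Lemma~\ref{l:T}(a), we may assume that a finitely generated $L\le H_\cJ$ carries $f$ on $A$. Choose $[\alpha,\beta]\subseteq J$ such that $L$ fixes $J\setminus[\alpha,\beta]$ pointwise.

For $y\in A$, the supremum of the orbit $\Sigma_y\alpha$ is fixed by $\Sigma_y$. By \eqref{e:nofix}, it is the right endpoint of $J$. So some $h\in\Sigma_y$ satisfies $h(\alpha)>\beta$. Since $H$ is countable, we can shrink $A$ so that the same $h$ works for all $y\in A$.

Put $L_i=h^iLh^{-i}$ for $i=0,1,2$. Since $h$ fixes every point of $f(A)$, each $L_i$ carries $f$ on $A$. These groups lie in $H_\cJ$, and their restrictions to $J$ are supported in the pairwise disjoint intervals $h^i[\alpha,\beta]$. Hence $[L_i,L_j]\le H_{\cJ\setminus\{J\}}$ for $i\ne j$. The assertion now follows from Lemma~\ref{l:refine}.

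\smallskip
After $|\cJ|$ such steps, the trivial group carries $f$. This proves the first assertion. For the second, take the Bernoulli shift of $\Gamma=\SL_3(\Z)$ on $2^\Gamma$. Its measure has no atoms, so a countable-to-one map cannot send a conull set into one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{B}, $\Elo(G)$ is not weakly universal. For the lower bound we twist the usual bi-ordering of $\PP$ by signs, as is done for wreath products in \cite{CC1}.

For $g\in G\setminus\{1\}$, let $t_g<1$ be the largest $t$ such that $g$ is the identity on $[0,t]$. The right germ of $g$ at $t_g$ is a nontrivial M\"obius map. So $g(t)-t$ has a constant sign $\varepsilon_g\in\{\pm1\}$ just to the right of $t_g$. We have $t_{hgh^{-1}}=h(t_g)$ and $\varepsilon_{hgh^{-1}}=\varepsilon_g$. In particular, $D=\{t_g:g\ne1\}$ is a countable $G$-invariant set. For $\omega\in\{\pm1\}^D$ put
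\[P_\omega=\{g\ne1:\varepsilon_g=\omega(t_g)\}.\]
Inversion preserves $t_g$ and reverses $\varepsilon_g$. If $t_g<t_h$, or if $(t_g,\varepsilon_g)=(t_h,\varepsilon_h)$, then both $gh$ and $hg$ have the data $(t_g,\varepsilon_g)$. Thus $P_\omega$ is a positive cone. The map $\omega\mapsto P_\omega$ is continuous, injective and equivariant for the shift action. So the shift relation on $\{\pm1\}^D$ Borel reduces to $\Elo(G)$.

Let $M$ be the kernel of the action of $G$ on $D$. Suppose that $1\ne g\in M''$. The group $M$ fixes $t_g$ and has a metabelian group of right germs there. So $g$ has trivial right germ at $t_g$, which is impossible. Hence $M$ is metabelian, and $G/M$ is non-amenable.

An increasing homeomorphism has no finite orbits other than fixed points. So each element of $G\setminus M$ moves infinitely many points of $D$. Therefore $G/M$ acts essentially freely on $\{\pm1\}^D$, preserving the uniform product measure. A group with an essentially free, probability-measure-preserving, hyperfinite action is amenable \cite[\S1]{JKL}. So the shift relation is not hyperfinite, and neither is $\Elo(G)$.
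\end{proof}

\section{Continuum many degrees}\label{s:C}

Identify $\Pj$ with $\R/\Z$. Let $\mathbf G$ be the universal cover of $\PSL_2(\R)$, realized as the group of all lifts to $\R$ of elements of $\PSL_2(\R)$. Its centre is generated by $z\colon x\mapsto x+1$. For $p\in\mathcal P$ put
\[\cO_p=\Z[1/(6p)],\qquad\Lambda_p=\SL_2(\cO_p)/\{\pm1\},\]
and let $G_p$ be the preimage of $\Lambda_p$ in $\mathbf G$. It is left-orderable, because it acts faithfully on $\R$ by increasing homeomorphisms. It is finitely presented, because the $S$-arithmetic group $\Lambda_p$ is \cite{BoS}.

Let $u^\pm\colon\R\to\mathbf G$ be the one-parameter subgroups lifting the upper and lower elementary matrices. We use three facts.
\begin{enumerate}
\item[(F1)] Every element of $\SL_2(\cO_p)$ is a product of at most nine elementary matrices (Morgan, Rapinchuk and Sury \cite{MRS}).
\item[(F2)] The groups $u^\pm(\cO_p)$ generate $G_p$. This follows from (F1) and the standard braid identity $(u^+(1)u^-(-1))^3=z^{\pm1}$.
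\item[(F3)] For $t\in\cO_p$, the element $u^\pm(t)$ is conjugate in $G_p$ to $u^\pm(t)^4$, by a lift of $\mathrm{diag}(2,1/2)^{\pm1}$.
\end{enumerate}
By (F3), each $u^\pm(3t)$ is a commutator. Since $3$ is a unit in $\cO_p$, the group $G_p$ is perfect. It is dense in $\mathbf G$, since its closure contains $u^\pm(\R)$.

\begin{lemma}\label{l:orders}
There is a $G_p$-equivariant Borel map $\xi_p\colon\LO(G_p)\to\Pj$. There is also an equivariant Borel injection of a cocountable invariant subset of $\Pj$ into $\LO(G_p)$.
\end{lemma}

\begin{proof}
Since $G_p$ is dense in $\mathbf G$, we have:
\begin{equation}\label{e:sep}
\text{if $x-x'\notin\Z$, then some $g\in G_p$ satisfies $g(x)>x$ and $g(x')<x'$.}
\end{equation}
All but countably many points $x+\Z$ have trivial stabilizer in $\Lambda_p$. For such a point, $\{g:g(x)>x\}$ is a positive cone of $G_p$. This assignment is Borel and equivariant, and it is injective by \eqref{e:sep}.

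We construct $\xi_p$ by a version of Ghys's supremum formula \cite{Ghy}. Let $P\in\LO(G_p)$ have associated order $<$. We may assume $z\in P$, setting $\xi_p(P)=\xi_p(P^{-1})$ otherwise.

Since $z$ is central, the elements lying between two powers of $z$ form a subgroup. This subgroup contains every element with a nonzero power in $\langle z\rangle$. Now $\Lambda_p$ is generated by torsion elements, because each elementary matrix is conjugate in $\Lambda_p$ into $\PSL_2(\Z)\cong\Z/2*\Z/3$. So the subgroup is all of $G_p$, and we can define $n(g)\in\Z$ by $z^{n(g)}\le g<z^{n(g)+1}$. Then $n(gh)-n(g)-n(h)\in\{0,1\}$.

Thus $n$ is a quasimorphism. So is $g\mapsto g^{-1}(0)$, and hence so is
\[\theta(g)=n(g)+g^{-1}(0).\]
By (F3), the homogenization of $\theta$ vanishes on $u^\pm(\cO_p)$, so $\theta$ is bounded on these two subgroups. Also $\theta(zg)=\theta(g)$. By (F1), $\theta$ is bounded on $G_p$.

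Put $x_P=\sup_g\theta(g)$, which is a Borel function of $P$. Each $h\in G_p$ is increasing and continuous, and commutes with integer translations. Hence
\[h(x_P)=\sup_g\bigl(n(g)+hg^{-1}(0)\bigr)=\sup_g\bigl(n(gh)+g^{-1}(0)\bigr).\]
If $h\in P$, then $n(gh)\ge n(g)$ for all $g$. So $h(x_P)\ge x_P$ for every $h\in P$. By \eqref{e:sep}, this property determines $x_P$ modulo $\Z$. Therefore $\xi_p(P)=x_P+\Z$ is equivariant.
\end{proof}

Fix $p\in\mathcal P$. We now apply Section~\ref{s:carriers} to $\Gamma=\SL_2(\cO_p)$, acting by left translation on $Y=\SL_2(\R)$ with Haar measure. This action is free, and it is ergodic because $\Gamma$ is dense. Let $\kappa\colon\mathbf G\to\SL_2(\R)$ be the covering map, so that $\kappa^{-1}(\Gamma)=G_p$.

Drimbe and Vaes \cite[Theorem C and the examples following it]{DV} prove that $\SL_2(\Z[S^{-1}])<\SL_2(\R)$ is \emph{essentially cocycle superrigid with countable targets} whenever $S$ contains at least two primes. For $S=\{2,3,p\}$, after pulling back to the universal cover, this says the following.
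\begin{quote}
For each cocycle $c\colon R\to Q$ into a countable group, there are a group homomorphism $\delta\colon G_p\to Q$ and a Borel map $\beta\colon\mathbf G\to Q$ such that
\begin{equation}\label{e:DV}
c(\kappa(gx),\kappa(x))=\beta(gx)\,\delta(g)\,\beta(x)^{-1}
\end{equation}
for all $g\in G_p$ and almost all $x\in\mathbf G$.
\end{quote}

\begin{lemma}\label{l:vanish}
Let $Q$ be a countable abelian group, or let $Q=\Lambda_q$ with $q\in\mathcal P\setminus\{p\}$. Then every cocycle $c\colon R_A\to Q$ is trivial on $R_B$ for some positive $B\subseteq A$.
\end{lemma}

\begin{proof}
We first show that every group homomorphism $\delta\colon G_p\to Q$ is trivial. For abelian $Q$, this holds because $G_p$ is perfect.

Let $Q=\Lambda_q$, and put $v=\delta(u^\pm(t))$ with $t\in\cO_p$. By (F3), $v$ is conjugate to $v^4$ in $\PSL_2(\R)$. Comparing translation lengths and rotation angles shows that $v$ is parabolic or $v^3=1$. Suppose that $v$ is parabolic, say $v=\pm(1+e)$ with $e\ne0$ nilpotent. Its only $p^k$-th root in $\PSL_2(\R)$ is $\pm(1+p^{-k}e)$. For large $k$ this is not in $\Lambda_q$, whereas $\delta(u^\pm(p^{-k}t))$ is such a root. Hence $v^3=1$. So $\delta$ is trivial on $u^\pm(3\cO_p)=u^\pm(\cO_p)$, and therefore on $G_p$ by (F2).

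Now extend $c$ to $R$ and apply \eqref{e:DV}, in which $\delta$ must be trivial. Taking $g\in\ker\kappa$ shows that $\beta$ descends to $Y$, up to a null set. Then $c(y',y)=\beta(y')\beta(y)^{-1}$. Take a positive $B\subseteq A$ on which $\beta$ is constant.
\end{proof}

Lemmas~\ref{l:comm} and~\ref{l:vanish} give the following, for any Borel action of a countable group $L$:
\begin{equation}\label{e:descent}
\text{if $L$ carries a map on a positive set, then $[L,L]$ carries it on a positive subset.}
\end{equation}

\begin{proposition}\label{p:sep}
Let $W$ be a countable left-orderable group with a normal subgroup $N=\bigoplus_iG_{q_i}$ such that $W/N$ is solvable. If $q_i\ne p$ for all $i$, then $\Elo(G_p)\not\le^w_B\Elo(W)$.
\end{proposition}

\begin{proof}
Suppose that there is a countable-to-one homomorphism. Precompose it with the map $Y\to\Pj$, $y\mapsto y\cdot\infty$, followed by the injection of Lemma~\ref{l:orders}. We obtain a homomorphism $f$ from $R$ to $\Elo(W)$, defined on an invariant conull set, all of whose fibres are null. We will show that $f$ is constant on a positive set, which is a contradiction.

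Some term of the derived series of $W$ lies in $N$. By \eqref{e:descent}, $N$ carries $f$ on a positive set $A$. Let $x_i(y)\in\Pj$ be the image under $\xi_{q_i}$ of the restriction of the ordering $f(y)$ to the $i$-th summand. If $g=(g_i)\in N$ sends $f(y)$ to $f(y')$, then
\begin{equation}\label{e:coord}
x_i(y')=g_i\,x_i(y)\quad\text{for all }i.
\end{equation}

Each $x_i$ is constant on a positive subset of $A$. This is clear if, on a positive set, its values lie among the countably many points with nontrivial stabilizer in $\Lambda_{q_i}$. Otherwise \eqref{e:coord} defines a cocycle into $\Lambda_{q_i}$, and Lemma~\ref{l:vanish} applies. By ergodicity, after discarding a null set, each $x_i$ maps $A$ into a single countable orbit $O_i$.

By \eqref{e:coord}, $x=(x_i)\colon A\to\prod_iO_i$ is a homomorphism to the relation of equality in all but finitely many coordinates. This countable relation is an increasing union of smooth ones, so it is induced by a Borel action of $\Z$ \cite[Theorem 5.1]{DJK}. By \eqref{e:descent} for $\Z$, the map $x$ has a constant value $(a_i)$ on a positive $B\subseteq A$.

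By \eqref{e:coord} again, the group $L=\bigoplus_i\{g\in G_{q_i}:ga_i=a_i\}$ carries $f$ on $B$. Each summand is a central extension of a metabelian group, so $L$ has derived length at most $3$. By \eqref{e:descent}, the trivial group carries $f$ on a positive set, and $f$ is constant there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Part (1) is Proposition~\ref{p:sep} with $W=N=G_q$.

For the other parts, suppose that $N\trianglelefteq W$ and that $N$ and $W/N$ are left-orderable. Let $P_0\subseteq W$ be the preimage of a positive cone of $W/N$. Then $P\mapsto P\cup P_0$ is a continuous $N$-equivariant injection $\LO(N)\to\LO(W)$. So $\Elo(N)\le^w_B\Elo(W)$, as noted in \cite{CC3}. If $N$ is a direct factor, then $W$ acts on $N$ by inner automorphisms, and the same map shows $\Elo(N)\le_B\Elo(W)$.

(2) If $S\subseteq T$, then $H_S$ is a direct factor of $H_T$. If $p\in S\setminus T$, then $\Elo(G_p)\le_B\Elo(H_S)$, while $\Elo(G_p)\not\le^w_B\Elo(H_T)$ by Proposition~\ref{p:sep}.

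(3) We use the wreath product embedding of Neumann--Neumann and Hall \cite{NN,Hal}. Enumerate $H_S\setminus\{1\}$ as $h_0,h_1,\dots$. Define $\phi\in H_S^{\Z}$ by $\phi(2^i)=h_i$ for $i\ge0$, and $\phi(j)=1$ for all other $j$. Let $W_S\le H_S^{\Z}\rtimes\Z$ be generated by $\phi$ and the shift. Write $\phi_k(j)=\phi(j+k)$.

A nonzero integer is a difference of two powers of $2$ in at most one way. So the supports of $\phi_k$ and $\phi_l$ meet in at most one point when $k\ne l$. In particular, for $i\ne j$, the commutator $[\phi_{2^i},\phi_{2^j}]$ equals $[h_i,h_j]$ at $0$ and is trivial elsewhere. Since $H_S$ is perfect, $W_S$ contains $N=\bigoplus_{\Z}H_S$ as a normal subgroup.

The $\phi_k$ commute modulo $N$. They are also independent modulo $N$: a finite product $\prod_k\phi_k^{e_k}$ takes the value $h_i^{e_k}$ at $2^i-k$ for all large $i$, and $H_S$ is torsion-free. Hence $W_S/N\cong\Z\wr\Z$, which is left-orderable and metabelian. So $W_S$ is left-orderable. For $p\in S$ we have
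\[\Elo(G_p)\le_B\Elo(N)\le^w_B\Elo(W_S).\]
For $p\notin S$, Proposition~\ref{p:sep} gives $\Elo(G_p)\not\le^w_B\Elo(W_S)$. This proves (3).

Finally, (3) shows that $\Elo(W_S)\le^w_B\Elo(W_T)$ implies $S\subseteq T$. Let $S$ range over continuum many subsets of $\mathcal P$, none contained in another. The relations $\Elo(W_S)$ are then pairwise incomparable. A universal relation is comparable with every countable Borel equivalence relation, and so is a hyperfinite one \cite[\S1]{JKL}. Hence they are all intermediate.
\end{proof}

\end{document}
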